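# Functoriality of colored gl(N) link homology from one matrix entry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that equivariant colored Khovanov–Rozansky homology is functorial under tangle cobordisms, for all $N$ and all labels, over $\mathbb C$ and over $\mathbb Z$. We extend the Robert–Wagner formula to foams with boundary and normalize each Reidemeister map by one entry of the resulting matrix. All movie moves then hold for the same reason. No Reidemeister map is written down and no movie move is computed. The proof also shows that, for some pairs of unequal labels, the published rule for reordering crossings needs an extra sign.

## 1. Introduction

**Previous results.** Khovanov homology ($N=2$) is functorial up to sign [Ja, BN]. The sign was removed in [Cap, CMW, Bl], among others, and the case $N=3$ was treated in [Cl]. The theorem for all $N$ and all exterior powers is due to Ehrig, Tubbenhauer and Wedrich [ETW, Theorem 4.5]. To my knowledge theirs is the only proof in this generality, and it is the one cited in recent work such as [We, GR].

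Their proof has two parts. First, following Bar-Natan [BN], the movie moves hold up to scalars. Second, following Blanchet [Bl], the scalars are computed in a Lee-type deformation. The second part is the long one. It develops a calculus of idempotent-colored foams, finds explicit foams for the Reidemeister moves, and checks the moves MM6–MM15 one at a time.

For $N=2$ and closed links there is a shorter argument by Sano [Sa]; see also [GLW, §7.2]. He chooses the signs of the elementary maps by their effect on Lee's canonical class. His argument uses explicit Reidemeister maps. It also changes the Morse maps by signs that depend on the whole diagram, so it does not give a local theory for tangles.

**What is new.** We replace the second part of [ETW] by a normalization in the spirit of Sano's, made local and valid for all labels.

1. The Robert–Wagner formula extends to a functor $\Phi$ from foams with boundary to matrices, compatible with planar gluing (§3). Constructing it requires no foam relations.
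2. One entry $w(f)$ of $\Phi(f)$ is local, homotopy invariant, and multiplicative along both sides of every movie move (§4).
3. Each Reidemeister map can therefore be *defined* by prescribing the leading coefficient of $w$. The two sides of a movie move then have the same leading coefficient and lie in a module of rank one, so they are equal (§6).

The state that singles out the entry $w$ is the "simple resolution" of [ETW]. The rank-one argument in §5 is a uniform version of Bar-Natan's. Everything needed about both is proved here. The facts we quote are listed in §2.3; they are also inputs to [ETW].

## 2. Setting and statement

### 2.1 Foams

Fix $N\ge1$. Let $\Bbbk$ be $\mathbb Z$ or $\mathbb C$, and let $R=\Bbbk[X_1,\dots,X_N]^{S_N}$ with $\deg X_i=2$.

Webs in a disc $\Delta$ and foams in $\Delta\times[0,1]$ are as in [RW, ETW]. Edges and facets are oriented and labelled. At a vertex or seam, two *thin* edges or facets, labelled $a$ and $b$, meet a *thick* one labelled $a+b$. Seams are oriented down through merge vertices and up through split vertices. A facet labelled $a$ may be decorated by a symmetric polynomial in $a$ variables.

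Foams are vertical near $\partial\Delta\times[0,1]$ and are taken up to isotopy relative to the boundary. They have a degree, additive under gluing. A cup or cap labelled $a$ has degree $-d_a$ and a saddle has degree $d_a$, where $d_a=a(N-a)$.

A *coloring* $c$ of a web or foam assigns an $a$-element subset of $\{1,\dots,N\}$ to each edge or facet labelled $a$. At each vertex or seam, the thick color must be the disjoint union of the two thin colors. A colored foam $(F,c)$ determines the following data.

- $F_i$ is the oriented surface formed by the facets whose color contains $i$.
- For $i<j$, $F_{ij}$ is the surface formed by the facets whose color contains exactly one of $i,j$. It is oriented by reversing the facets that contain $j$.
- For $i<j$, $\Gamma_{ij}$ is the oriented 1-manifold formed by the seams that have $i$ in the left thin facet and $j$ in the right one. Left and right are seen along the flow in a horizontal slice. Let $\Gamma(F,c)$ be the abstract disjoint union of the $\Gamma_{ij}$.
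- $P(F,c)$ is the product of the decorations, each evaluated on the variables $X_i$ indexed by the color of its facet.

That $F_i$, $F_{ij}$ and $\Gamma_{ij}$ are oriented manifolds is read off from the local models of a foam [RW, §2], so it also holds for foams with boundary. The same rules attach to a colored web $(V,c)$ oriented curves $V_i$, $V_{ij}$ and a finite signed set $\Gamma(V,c)$.

The Robert–Wagner evaluation of a closed foam is

$$\langle F\rangle=\sum_c(-1)^{\sum_i i\,\chi(F_i)/2\;+\;\#\pi_0\Gamma(F,c)}\;P(F,c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij})/2}\ \in R.\tag{1}$$

Other conventions exchange left and right, or replace the coefficient $i$ by $i-1$. The latter gives the sphere values used in [ETW]. Our proof is unaffected, provided the same change is made in (2) and (4).

Let $\overline V$ be the reflection of $V$ in a line, with its orientation reversed. Let $U_V\colon\emptyset\to V\cup\overline V$ be the foam $V\times[0,1]$ bent into a U. *Bending* is the bijection

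$$F\longmapsto F^\flat=(F\cup\mathrm{id}_{\overline V})\circ U_V$$

from foams $V\to W$ to foams $\emptyset\to W\cup\overline V$. An $R$-linear combination $f$ of foams $V\to W$ is *negligible* if $\langle G\circ f^\flat\rangle=0$ for every foam $G\colon W\cup\overline V\to\emptyset$.

The category $\mathbf{Foam}$ has as objects the direct sums of degree-shifted webs. Its morphisms are matrices of $R$-linear combinations of foams, modulo negligible ones.

### 2.2 Complexes and movies

A *diagram* is an oriented tangle diagram with components labelled in $\{1,\dots,N\}$ and with an ordering of its crossings. (Larger labels give zero objects and zero maps.) The complex $[\![D]\!]$ over $\mathbf{Foam}$ is the planar tensor product of the complexes of the crossings, taken in that order.

We use the crossing complexes of [ETW, Definition 3.3], and we need to know only their terms. Draw a crossing pointing upwards, with labels $a\ge b$ and with the $a$-strand entering on the left; the other case is the mirror image. The terms are shifts of ladder webs $W_0,\dots,W_b$, with $W_k$ in homological degree $\pm k$. The lower rung of $W_k$ is labelled $k$ and runs from right to left. The upper rung is labelled $a-b+k$ and runs from left to right. Edges labelled $0$ are erased.

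Call the crossing *odd* if $b(a-b)$ is odd.

A *movie* is a sequence of steps of four kinds. Each step induces a chain map.

- A **planar isotopy** acts by the foams it traces out.
- A **Morse move** (birth, saddle or death) acts by the cup, saddle or cap foam.
- A **reordering** of the crossings acts by the Koszul isomorphism, multiplied by the sign of the permutation induced on the odd crossings.
- A **Reidemeister move** $T\to T'$ in a small disc acts by a degree-preserving homotopy equivalence $[\![T]\!]\to[\![T']\!]$, extended by the identity outside the disc.

The Reidemeister equivalences are unique up to homotopy and units of $\Bbbk$ (Lemma 5). As in [ETW], choosing these units is part of the problem.

> **Theorem.** The Reidemeister equivalences can be chosen, each depending only on the move inside its disc, so that movies of cobordisms isotopic relative to the boundary induce homotopic chain maps. Thus $[\![\,\cdot\,]\!]$ is a functor from labelled oriented tangles and isotopy classes of cobordisms to the homotopy category of $\mathbf{Foam}$. It is compatible with planar composition, that is, it is a canopolis functor.

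Applying $\mathrm{Hom}(\emptyset,-)$ and taking homology gives functoriality of equivariant colored link homology for cobordisms in $\mathbb R^3\times[0,1]$. Specializing $R$ before taking homology gives the non-equivariant theory and all its deformations.

**The reordering sign.** In [ETW] a reordering acts by the Koszul isomorphism alone. The two rules agree when there are no odd crossings, for instance in the uncolored theory. In general the extra sign cannot be omitted, as we prove in §7. The complexes and the Morse maps are exactly those of [ETW].

### 2.3 Quoted facts

**(A) Reidemeister invariance.** For each Reidemeister move $T\to T'$ there exists a degree-preserving homotopy equivalence $[\![T]\!]\simeq[\![T']\!]$.

This is the existence of the tangle invariant, without which the theorem cannot be stated. It comes from [Wu], [MSV, §7] and [QR, §4], and applies to the present foams by [RW, Proposition 4.2]. It is collected in this form, over $\mathbb C$ and $\mathbb Z$, in [ETW, §3.1]. We use only the existence of the equivalences.

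**(B) Circles** [RW, §3]. If $V$ is a disjoint union of circles labelled $a_1,\dots,a_r$, then $\mathrm{Hom}(\emptyset,V)$ is a free graded $R$-module. Its graded rank is the product of the balanced quantum binomial coefficients $\left[{N\atop a_k}\right]$. In particular, its part of degree $-\sum_k d_{a_k}$ is isomorphic to $\Bbbk$.

**(C) Movie moves** ([CS, Chapter 2], numbered as in [BN, §8]). Every cobordism is isotopic to one presented by a movie. Two movies of isotopic cobordisms are related by level-preserving isotopies, exchanges of moves in disjoint discs, and the local moves MM1–MM15. The latter are taken with all orientations, labels and heights of strands, and in both reading directions.

## 3. The state sum with boundary

Put
$$\Lambda=\Bbbk[X_1,\dots,X_N]\big[(X_i-X_j)^{-1}: i<j\big],$$
and let $K$ be its field of fractions. To extend (1) to foams with boundary, we need versions of $\chi/2$ and of $(-1)^{\#\pi_0\Gamma}$ that behave well under gluing.

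**Half the Euler characteristic.** For a system $C$ of oriented plane curves, let $\operatorname{rot}C$ be the total turning of the tangent divided by $2\pi$, with corners rounded. For an embedded oriented cobordism $S\colon C\to C'$ in $\Delta\times[0,1]$, vertical near the side, set

$$e(S)=\tfrac12\big(\chi(S)-\chi(C)+\operatorname{rot}C'-\operatorname{rot}C\big).$$

This is an integer, because each birth, death or oriented saddle changes both $\chi$ and $\operatorname{rot}$ by $\pm1$. It is additive under stacking and under planar composition. It vanishes on traces of isotopies, and it equals $\chi(S)/2$ when $S$ is closed.

**Counting circles.** Let $L$ be the one-dimensional oriented TQFT, valued in super abelian groups, that sends a point to $\mathbb Z$ in odd degree. It has the following standard properties.

- For a finite signed set $Q$, the group $L(Q)$ is free of rank one. An ordering of $Q$ gives a generator, and a transposition changes the sign of that generator.
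- A cobordism $Q\to Q'$ acts by an isomorphism $L(Q)\to L(Q')$, compatibly with composition and disjoint union. These maps are even, since $|Q|\equiv|Q'|\pmod 2$, so tensoring them introduces no signs.
- A circle acts by the superdimension, which is $-1$.

**Definition.** For a web $V$ and a foam $F\colon V\to W$, set $\Phi(V)=\bigoplus_cK\otimes L(\Gamma(V,c))$ and

$$\Phi(F)=\sum_c(-1)^{\sum_i i\,e(F_i)}\;P(F,c)\prod_{i<j}(X_i-X_j)^{-e(F_{ij})}\;L(\Gamma(F,c)).\tag{2}$$

The term of $c$ maps the line of $c|_V$ to the line of $c|_W$. With respect to the generators above, all matrix entries lie in $\Lambda$.

A coloring of a glued foam is a compatible family of colorings of the pieces, and each factor in (2) is multiplicative under gluing. This gives three properties.

- **(Φ1)** $\Phi$ respects identities and composition. For closed $F$ we have $\Phi(F)=\langle F\rangle$.
- **(Φ2)** $\Phi(F)$ preserves the colors at the boundary points of webs.
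- **(Φ3)** $\Phi$ of a planar composite is a direct sum over the colorings of the connecting curves. Each summand is the tensor product of the parts of $\Phi$ of the pieces that have the matching boundary colors. This holds for both webs and foams.

**Lemma 1.** *The linear extension of $\Phi$ kills negligible morphisms. Hence $\Phi$ is an additive functor on $\mathbf{Foam}$, ignoring degree shifts.*

*Proof.* The foam $U_V$ is undecorated and has exactly one coloring for each coloring of $V$. By (Φ1) and (Φ3), the entries of $\Phi(f^\flat)$ are therefore those of $\Phi(f)$ multiplied by units. So it suffices to treat a negligible $f=\sum_k r_kF^{(k)}\colon\emptyset\to W$.

Suppose that $\Phi(f)$ has a nonzero component at a coloring $c_0$ of $W$. Then $c_0$ extends to a coloring $c$ of some $F^{(k)}$. Let $G\colon W\to\emptyset$ be the mirror image of $F^{(k)}$ with its decorations removed. Decorate each facet of $G$, of label $a$ and of color $A$ under $c$, by

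$$\prod_{r=1}^a\ \prod_{j\notin A}(x_r-X_j).$$

On an $a$-element subset of the variables $X_i$, this polynomial is nonzero exactly when the subset is the one indexed by $A$. So only $c$ contributes to $\Phi(G)$, which is thus a nonzero functional supported on the line of $c_0$. Hence $\Phi(G)\Phi(f)\neq0$.

But $G$ is a $\Bbbk[X_1,\dots,X_N]$-linear combination of ordinary decorated foams $G'$. For each of them $\Phi(G')\Phi(f)=\langle G'\circ f\rangle=0$. This is a contradiction. ∎

## 4. The standard entry

The *edges* of a diagram $D$ are the curves left after deleting small discs around the crossings. By (Φ2) and (Φ3), the complex $\Phi[\![D]\!]$ is a direct sum of subcomplexes indexed by the colorings of the edges. The *standard color* of an edge labelled $a$ is $[a]=\{1,\dots,a\}$.

**Lemma 2.** *The summand in which every edge has its standard color is a single line, in homological degree $0$. A crossing with labels $a\geq b$ contributes $b(a-b)$ points to the corresponding set $\Gamma$, one for each pair $(i,j)$ with $i\le b<j\le a$.*

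*Proof.* It suffices to consider one crossing. The color of the lower rung of $W_k$ is contained in $[b]$ and disjoint from $[a]$. Since $[b]\subseteq[a]$, this forces $k=0$. The rung of $W_0$ must then have color $[a]\setminus[b]$.

If $a=b$ there are no vertices. Otherwise there are two, each with thin colors $[b]$ and $[a]\setminus[b]$. The color $[b]$ is on the left at exactly one of them. ∎

Order these points crossing by crossing, and within a crossing lexicographically by $(i,j)$. This gives a generator $s(D)$ of the line. We obtain a splitting of complexes

$$\Phi[\![D]\!]=K\,s(D)\oplus C'(D),\tag{3}$$

where $C'(D)$ is the sum over all other colorings of the edges.

**Definition.** For a chain map $f\colon[\![D]\!]\to[\![D']\!]$, let $w(f)\in\Lambda$ be the coefficient of $s(D')$ in $\Phi(f)s(D)$.

The function $w$ is $\Bbbk$-linear and $w(\mathrm{id})=1$. By (3), it depends only on the homotopy class of $f$. By (Φ3), it is *local*: extending $f$ by the identity outside a disc does not change $w(f)$.

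Call a diagram $T$ *untwistable* if successively attaching crossings to pairs of adjacent endpoints produces a diagram $BT$ that is isotopic, relative to the boundary, to a crossingless diagram.

A diagram of unknotted arcs and circles lying at different heights is untwistable. Indeed, slide an endpoint of the top arc over the other endpoints until it is adjacent to its partner, pull that arc clear, and repeat. In particular, both frames of every Reidemeister or Morse move are untwistable.

Let $C(T)$ be the summand of $\Phi[\![T]\!]$ with standard colors at the endpoints of $T$.

**Lemma 3.** *If $T$ is untwistable and has no closed component, then the homology of $C(T)$ is $K\,s(T)$.*

*Proof.* Let $BT$ be isotopic to the crossingless diagram $V$. Since $V$ consists of arcs, $C(V)=K$. By (A), Lemma 1 and (Φ2), we have $C(BT)\simeq K$.

Consider the summand of $C(BT)$ in which all edges at the attached crossings are standard. By Lemma 2 it is isomorphic to $C(T)$. So the homology of $C(T)$ has dimension at most one. It contains $K\,s(T)$ by (3). ∎

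**Lemma 4.** *Consider a movie that does not contain both a birth and a death. Let $f_1,\dots,f_m$ be the maps of its steps, for any choice of Reidemeister equivalences. Then*
$$w(f_m\circ\cdots\circ f_1)=w(f_m)\cdots w(f_1).$$

*Proof.* Write the homology of (3) as $K\,s(D)\oplus H'(D)$. We claim that, on homology,

1. a step $D\to D'$ other than a birth maps $K\,s(D)$ into $K\,s(D')$;
2. a step $D\to D'$ other than a death maps $H'(D)$ into $H'(D')$.

Both claims are clear for planar isotopies and reorderings. For a move $T\to T'$ in a disc, split the complexes according to whether all edge colors outside the disc are standard:

$$\Phi[\![D]\!]=C(T)\oplus E,\qquad\Phi[\![D']\!]=C(T')\oplus E'.$$

The map of the move respects these splittings. Moreover $E\subseteq C'(D)$ and $E'\subseteq C'(D')$.

If the move is not a birth, Lemma 3 applies to $T'$, which gives claim 1. If it is not a death, Lemma 3 applies to $T$. Then $H'(D)=H(E)$, which gives claim 2.

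So the maps induced by $f_1,\dots,f_m$ are block triangular, all in the same direction. Their diagonal entries $w(f_k)$ therefore multiply. ∎

## 5. Rank one

Call a movie $M\colon T\to T'$ *small* if

- $T$ is untwistable,
- the surface $\Sigma$ of $M$ is a disjoint union of discs, and
- the boundary link $\partial\Sigma=T'\cup\overline T$ is an unlink.

Let $\deg M$ be the sum of the degrees of the Morse moves of $M$. It is the degree of the induced chain map.

**Lemma 5.** *If $M$ is small, the homotopy classes of chain maps $[\![T]\!]\to[\![T']\!]$ of degree $\deg M$ form a free $\Bbbk$-module of rank one.*

*Proof.* Let $\delta$ be the sum of the numbers $d_a$ over the discs of $\Sigma$, and let $\alpha$ be the same sum over the arcs of $T$. Counting Euler characteristics label by label gives $\deg M=\alpha-\delta$.

Attaching a crossing at the boundary is an equivalence of homotopy categories. Indeed, by (A) for the second Reidemeister move, attaching the opposite crossing is an inverse. So we may replace $T,T'$ by $BT,BT'$. By (A) we may then replace $BT$ by an isotopic crossingless diagram $V$. Neither replacement changes $\alpha$ or the boundary link.

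The foam $U_V$ consists of a disc for each arc of $V$ and an annulus for each circle, so it has degree $-\alpha$. Bending therefore identifies our module with the module of homotopy classes of maps $\emptyset\to[\![BT'\cup\overline V]\!]$ of degree $-\delta$.

The diagram $BT'\cup\overline V$ represents an unlink with one component for each disc of $\Sigma$. Now apply (A) and (B). ∎

**Observation.** *Every Reidemeister move is small. Each side of each movie move is small and does not contain both a birth and a death.*

This is all we use about the list in (C). All first and last frames consist of unknotted arcs and circles at different heights, so they are untwistable.

A Reidemeister move, and each side of MM1–MM10, is an isotopy of such a system of arcs $T$. It contains no Morse move, its surface is a union of discs, and its boundary link is the unlink $T\cup\overline T$.

Each side of MM11–MM15 contains at most one birth or death in total. Read in either direction, these moves are as follows.

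| Move | End frames | Surface | Boundary link |
|---|---|---|---|
| MM11 | an arc; an arc | one disc | unknot |
| MM12 | empty; a one-crossing unknot | one disc | unknot |
| MM13 | two arcs; a crossing | one disc | unknot |
| MM14 | an arc; a circle above or below the arc | two discs | unlink |
| MM15 | three arcs; two arcs both above or both below the third | two discs | unlink |

## 6. Proof of the theorem

By unique factorization, every unit of $\Lambda$ can be written uniquely as
$$u\prod_{i<j}(X_i-X_j)^{m_{ij}},\qquad u\in\Bbbk^\times,\ m_{ij}\in\mathbb Z.$$
Call $u$ its *leading coefficient*. It is multiplicative.

We now prescribe the leading coefficient that a movie $M\colon D\to D'$ with surface $\Sigma$ should have. Let $\Sigma_i$, $D_i$, $D'_i$ consist of the components with label at least $i$. Let $\operatorname{wr}$ denote the writhe, and let $\chi(D_i)$ be the number of arc components of $D_i$. Put

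$$n_i(M)=\tfrac12\big(\chi(\Sigma_i)-\chi(D_i)+\operatorname{rot}D'_i-\operatorname{rot}D_i-\operatorname{wr}D'_i+\operatorname{wr}D_i\big),\qquad \eta(M)=(-1)^{\sum_i i\,n_i(M)}.\tag{4}$$

The number $n_i$ is additive under composition and is unchanged by extending a movie by the identity. It is an integer for each kind of step:

- for a Morse move it equals $e(\Sigma_i)$, computed in the disc of the move;
- a first Reidemeister move on $D_i$ changes both $\operatorname{rot}$ and $\operatorname{wr}$ by $\pm1$;
- for all other steps it is $0$.

So $\eta$ is a well-defined multiplicative sign. By its formula, it depends only on $D$, $D'$ and the abstract labelled surface $\Sigma$.

Say that a chain map $f\colon[\![D]\!]\to[\![D']\!]$ is *normalized for $M$* if it has degree $\deg M$ and $w(f)$ is a unit of $\Lambda$ with leading coefficient $\eta(M)$. This property is preserved under extension by the identity.

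**Step 1. A small movie has at most one normalized map, up to homotopy.**

Let $h$ generate the module in Lemma 5. Suppose that $mh$ and $m'h$ are both normalized, with $m,m'\in\Bbbk$. Since $m\,w(h)$ and $m'w(h)$ are units of $\Lambda$, so are $m$, $m'$ and $w(h)$. Comparing leading coefficients gives $m=m'$.

**Step 2. The maps of planar isotopies, reorderings and Morse moves are normalized.**

For a planar isotopy, all exponents $e$ in (2) vanish, and $\Gamma$ is a product cobordism that respects the orderings. So $w=1=\eta$.

For a reordering, the Koszul isomorphism is the identity on the resolution in Lemma 2, because every factor there has homological degree $0$. By the count in Lemma 2, the generator $s(D)$ changes by the sign of the permutation of the odd crossings. This cancels the sign in §2.2, so again $w=1=\eta$.

For a Morse move labelled $a$, we compute inside its disc. The foam is an undecorated surface $S$ without seams, colored $[a]$. Formula (2) gives

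$$w=(-1)^{(1+\dots+a)\,e(S)}\prod_{i\le a<j}(X_i-X_j)^{-e(S)}.$$

This is a unit with leading coefficient $\eta$.

**Step 3. Choice of the Reidemeister maps.**

For a Reidemeister move, (A) provides an equivalence $f$ with a homotopy inverse $g$. Lemma 4 gives $w(g)w(f)=w(\mathrm{id})=1$, so $w(f)$ is a unit of $\Lambda$. Multiply $f$ by the element of $\Bbbk^\times$ that makes it normalized. This is our choice. By Step 1, its homotopy class depends only on the move.

**Step 4. The fifteen movie moves.**

Let $M$ and $M'$ be the two sides of a movie move, regarded in the disc where it takes place. They have the same end frames and homeomorphic labelled surfaces. Hence $\deg M=\deg M'$ and $\eta(M)=\eta(M')$.

Every step of either movie is normalized, by Steps 2 and 3. By the Observation and Lemma 4, both composites are normalized. Since the movies are small, Step 1 shows that the composites are homotopic. They remain homotopic after extension by the identity.

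**Step 5. The remaining relations.**

*Orderings.* Reordering maps compose as permutations do. They also commute with the map of a move $T\to T'$. For reorderings inside the disc of the move, this follows from Step 1. For reorderings that keep the crossings of $T$ together as a block, it follows from naturality of the Koszul isomorphism, because the numbers of odd crossings in $T$ and $T'$ have the same parity. Reorderings clearly commute with planar isotopies. So the orderings of the intermediate frames of a movie are irrelevant.

*Distant moves.* Maps supported in disjoint discs commute, as they act on different tensor factors.

*Level-preserving isotopies.* Transporting a local chain map along a planar isotopy does not change $w$ or $\eta$, since the differences of rotation numbers involved are integers that vary continuously. So transport carries normalized Reidemeister maps to normalized Reidemeister maps. A level-preserving isotopy of a movie therefore changes the foams in its chain map only by isotopies.

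By (C), the homotopy class of the map of a movie depends only on the isotopy class of its cobordism. Compatibility with composition holds by construction. Compatibility with planar composition holds because each move acts by a map defined in its own disc and extended by the identity. ∎

## 7. The reordering sign is necessary

This section is not needed for the theorem. It justifies the change to the reordering rule of [ETW].

**Proposition.** *Let $1\le b<a\le N$ with $b(a-b)$ odd, for example $(a,b)=(2,1)$. Keep the complexes and the maps of planar isotopies and Morse moves, but let reorderings act by the plain Koszul isomorphisms. Then no local choice of degree-preserving Reidemeister equivalences gives isotopy-invariant cobordism maps.*

*Proof.* Suppose there is such a choice. By Lemma 5, the map of each step is a scalar $\lambda\in\Bbbk^\times$ times the map of §6. This scalar is $1$ for planar isotopies and Morse moves, and $-1$ for a transposition of two odd crossings.

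Normalized maps are nonzero. So, by the theorem, the products of the scalars on the two sides of a movie move agree. For the same reason, moves that differ by a planar isotopy have the same scalar, and inverse moves have inverse scalars.

Consider the second Reidemeister moves that push an $a$-strand over a $b$-strand, with the new positive crossing ordered immediately before the new negative one. Up to planar isotopy there are four. They are distinguished by the side $p$ of the oriented $b$-strand on which the $a$-strand starts, and the side $q$ of the oriented $a$-strand on which the $b$-strand starts. Call their scalars $\lambda(p,q)$.

In MM14, a circle is born on one side of a strand or on the other, and is then pushed to overlap the strand. In both cases the strand starts outside the circle. Taking an $a$-circle over a $b$-strand, with either orientation of the circle, shows that $\lambda(p,q)$ is independent of $p$. Taking a $b$-circle under an $a$-strand shows that it is independent of $q$. So all four scalars have a common value $\lambda$.

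Now apply MM9. Start with a positive crossing $x$ of an $a$-strand over a $b$-strand. Next to it create a negative crossing $y$ and a positive crossing $z$, so that $x,y,z$ are consecutive along the strands. The ordering is now $(x,z,y)$. Transpose it to $(z,x,y)$, cancel $x$ with $y$, and slide $z$ to the original position of $x$.

This movie is isotopic to the constant one. Its scalar is $\lambda\cdot(-1)\cdot\lambda^{-1}=-1$, a contradiction. ∎

If one prefers the plain Koszul rule, one can instead shift the complex of each crossing by $\pm b(a-b)$ in homological degree, according to the sign of the crossing. The total shift is unchanged by Reidemeister and Morse moves. The Koszul rule then supplies the sign needed in Step 2, and the same proof applies.
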